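\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cat}[1]{\mathsf{#1}}
\newcommand{\Stoch}{\mathsf{Stoch}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\cop}{\mathrm{copy}}
\newcommand{\del}{\mathrm{del}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{A one-diagram proof of the synthetic\\ ergodic decomposition theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The ergodic decomposition theorem of Moss and Perrone writes an invariant state in a Markov category as a mixture of almost surely ergodic ones.
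We derive it, in full generality, by pasting two commutative squares. The resulting rectangle says that disintegrations can be pushed forward along deterministic maps. Then
\begin{itemize}
 \item pushing forward along the dynamics shows that the components are invariant;
 \item pushing forward along the quotient map shows that they are ergodic.
\end{itemize}
Only a small part of the universal property of the quotient is used. For Markov kernels, that part can be checked in one line.
\end{abstract}

\tableofcontents

\section{Introduction}

Markov categories~\cite{cho-jacobs,fritz} make it possible to state results of probability theory without mentioning measures, and to prove them equationally. Moss and Perrone~\cite{moss-perrone} brought ergodic theory into this setting. Their main result concerns a monoid acting deterministically on an object $X$ which has disintegrations and a suitable quotient $r:X\to X_\inv$. It says that every invariant state $p$ has an ergodic decomposition~\cite[Theorem~3.15]{moss-perrone}.

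The decomposition is obtained by disintegrating $p$ via $r$, and the work lies in checking its properties. In~\cite{moss-perrone} this takes two separate string diagram calculations. A chain of five equalities gives invariance. A second chain shows that the disintegration is almost surely a section of $r$ (Proposition~2.7 there), and a criterion for ergodicity (Proposition~3.13) concludes the argument. To apply the theorem to measures, one then proves that the invariant $\sigma$-algebra is a colimit among all Markov kernels, by studying their level sets (Proposition~3.7).

We keep the same decomposition and simplify the verification. Both ``$k$ is a disintegration'' and ``$f$ is deterministic'' give commutative squares, and pasting them shows that $f\circ k$ is a disintegration again. Taking for $f$ first an element of the monoid and then $r$, we get invariance and the section property with no further calculation. The only other ingredient is substitution of almost surely equal morphisms, which is also implicit in~\cite{moss-perrone}, and which we prove. The level set argument is not needed at all, since only zero-one kernels ever have to be factored through $r$.

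The pushforward principle has precedents. For Borel probability spaces it is a textbook property of conditional measures~\cite[Corollary~5.24]{einsiedler-ward}, and deducing invariance of the components from uniqueness of disintegrations is a classical idea. In a Markov category with conditionals, the principle follows by combining functoriality of Bayesian inversion with the section property; see~\cite[Section~13]{fritz}, \cite{parzygnat} and~\cite[Section~2]{ensarguet-perrone}. Our contribution is to reverse this order. The principle holds in every Markov category directly from the definitions, and it contains both halves of the theorem as special cases.

The closest later work is by Ensarguet and Perrone~\cite{ensarguet-perrone}, who obtain a version of the theorem for stochastic dynamics and almost surely invariant sets. They show that the invariant $\sigma$-algebra is both a colimit and a limit in a dagger category of probability spaces. Building such a category uses causality and conditionals, which are not assumed in~\cite{moss-perrone} or here. The graph maps $\pair{\id}{r}$ in our diagram also appear in the work of Das and Suda on joinings~\cite{das-suda}.

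\paragraph{Outline.}
Section~\ref{background} collects the definitions, none of which is new. In Section~\ref{pushing} we prove the pushforward lemma, and in Section~\ref{complete} we isolate the property of the quotient that we need. The theorem and its instance for Markov kernels are in Section~\ref{mainsec}. Appendix~\ref{nullsets} explains how the null sets in that instance have to be understood.

\section{Background}\label{background}

\subsection{Markov categories and pairings}

A \emph{Markov category} is a symmetric monoidal category $(\cat{C},\otimes,I)$ with terminal unit, in which every object carries a commutative comonoid structure $\cop:X\to X\otimes X$, $\del:X\to I$, compatibly with $\otimes$. We suppress associators and unitors. A \emph{state} on $X$ is a morphism $I\to X$.

For morphisms $f$ and $g$ with the same domain, write
$$
\pair{f}{g} = (f\otimes g)\circ\cop ,
\qquad\text{so that}\qquad
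(u\otimes v)\circ\pair{f}{g}=\pair{u\circ f}{v\circ g}.
$$
By the axioms, this pairing is associative, swapping its outputs gives $\pair{g}{f}$, and discarding its second output gives $f$. A morphism $f$ is \emph{deterministic} if
\begin{equation}\label{det}
\pair{f}{f}=\cop\circ f .
\end{equation}

The guiding example is $\Stoch$, with measurable spaces as objects and Markov kernels as morphisms. Its states are the probability measures. Evaluated on rectangles, \eqref{det} reads $f(A|x)\,f(B|x)=f(A\cap B|x)$, so the deterministic kernels are those with values in $\{0,1\}$.

\subsection{Almost sure equality and disintegrations}

\begin{definition}
Let $q$ be a state on $Y$. Two morphisms $f,g:Y\to Z$ are \emph{$q$-almost surely equal}, written $f=_q g$, if
\begin{equation}\label{as}
\pair{f}{\id}\circ q=\pair{g}{\id}\circ q .
\end{equation}
We call $f$ \emph{$q$-almost surely deterministic} if $\pair{f}{f}=_q\cop\circ f$.
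\end{definition}

In $\Stoch$, \eqref{as} says that for each measurable $A$ we have $f(A|y)=g(A|y)$ for $q$-almost all $y$. The following substitution rules are standard (see~\cite[Section~13]{fritz} and~\cite{supports}).

\begin{proposition}\label{subst}
Let $f=_q g$. Then $u\circ f=_q u\circ g$ for every composable $u$. If $g$ is deterministic, then $f$ is $q$-almost surely deterministic.
\end{proposition}

\begin{proof}
Composing \eqref{as} with $u\otimes\id$ gives the first claim. Composing it with $\id\otimes\pair{v}{\id}$ gives $\pair{f}{v}=_q\pair{g}{v}$ for every $v$ with domain $Y$, and by swapping, $\pair{v}{f}=_q\pair{v}{g}$. So for deterministic $g$ we have
$\pair{f}{f}=_q\pair{g}{f}=_q\pair{g}{g}=\cop\circ g=_q\cop\circ f$.
\end{proof}

\begin{definition}
Let $p$ be a state on $X$, let $r:X\to Y$, and put $q=r\circ p$. A morphism $k:Y\to X$ is a \emph{disintegration of $p$ via $r$} if
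\begin{equation}\label{dis}
\pair{k}{\id}\circ q=\pair{\id}{r}\circ p .
\end{equation}
The object $X$ \emph{has disintegrations} if such a $k$ exists for every $p$ and every deterministic $r$.
\end{definition}

The right side of \eqref{dis} does not involve $k$. Hence any two disintegrations of $p$ via $r$ are $q$-almost surely equal. We refer to this fact as \emph{uniqueness}.

\subsection{Dynamical systems and ergodicity}

A \emph{dynamical system} is an object $X$ with an action of a monoid $M$ by morphisms $m:X\to X$. It is \emph{deterministic} if all these morphisms are. A state $p$ is \emph{invariant} if $m\circ p=p$ for all $m\in M$. An \emph{invariant observable} is a morphism $c:X\to R$ with $c\circ m=c$ for all $m\in M$.

The next two notions are Definitions~3.5 and~3.12 of~\cite{moss-perrone}.

\begin{definition}
A \emph{Markov colimit} of the system is a deterministic invariant observable $r:X\to X_\inv$ such that each invariant observable $c$ equals $\tilde c\circ r$ for a unique $\tilde c$, and this $\tilde c$ is deterministic whenever $c$ is.
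\end{definition}

\begin{definition}\label{erg}
Let $q$ be a state on $Y$. A morphism $k:Y\to X$ is \emph{$q$-almost surely ergodic} if
\begin{enumerate}
 \item[(a)] $m\circ k=_q k$ for every $m\in M$;
 \item[(b)] $c\circ k$ is $q$-almost surely deterministic for every deterministic invariant observable $c$.
\end{enumerate}
\end{definition}

\section{Ergodic decomposition by pushing forward}

\subsection{Pushforwards of disintegrations}\label{pushing}

\begin{lemma}\label{push}
Let $p$ be a state on $X$, let $f:X\to Z$ be deterministic, and let $g:Z\to Y$ be any morphism. If $k$ is a disintegration of $p$ via $g\circ f$, then $f\circ k$ is a disintegration of $f\circ p$ via $g$.
\end{lemma}

\begin{proof}
Put $q=g\circ f\circ p$ and consider the following diagram.
$$
\begin{tikzcd}[column sep=huge,row sep=large]
I \arrow[r,"p"] \arrow[d,"q"']
 & X \arrow[r,"f"] \arrow[d,"{\pair{\id}{g\circ f}}"]
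 & Z \arrow[d,"{\pair{\id}{g}}"] \\
Y \arrow[r,"{\pair{k}{\id}}"']
 & X\otimes Y \arrow[r,"{f\otimes\id}"']
 & Z\otimes Y
\end{tikzcd}
$$
The left square is the hypothesis on $k$. The right square is \eqref{det} followed by $\id\otimes g$. The outer rectangle is the conclusion.
\end{proof}

\subsection{Complete observables}\label{complete}

\begin{definition}
A deterministic invariant observable $r:X\to Y$ is \emph{complete} if every deterministic invariant observable has the form $\tilde c\circ r$ with $\tilde c$ deterministic.
\end{definition}

A Markov colimit is complete by definition. Completeness asks for no uniqueness and says nothing about random observables, which makes it easy to check.

For a dynamical system in $\Stoch$, a measurable set $A\subseteq X$ is \emph{invariant} if $m(A|x)=1_A(x)$ for all $m$ and $x$. When $M$ acts by functions, this means $m^{-1}(A)=A$. Invariant sets are closed under complements and countable unions. Let $Y$ be the set $X$ with the $\sigma$-algebra that they form, and let $r:X\to Y$ be the kernel $r(A|x)=1_A(x)$. It is deterministic and invariant by construction.

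\begin{proposition}\label{stochcomplete}
The kernel $r$ is a complete observable.
\end{proposition}

\begin{proof}
Let $c:X\to R$ be a deterministic invariant observable, and let $B\subseteq R$ be measurable. Then $c(B|\cdot)=1_A$ for a measurable set $A$, and
$$
m(A|x)=(c\circ m)(B|x)=c(B|x)=1_A(x).
$$
So $A$ is invariant. Thus the values of $c$ define a zero-one kernel $\tilde c:Y\to R$, and $c=\tilde c\circ r$.
\end{proof}

\subsection{Main statement}\label{mainsec}

The first assertion below is~\cite[Theorem~3.15]{moss-perrone}.

\begin{theorem}[synthetic ergodic decomposition]\label{mainthm}
Consider a deterministic dynamical system $X$, with any monoid $M$, in any Markov category. If $X$ has disintegrations and a Markov colimit, then each invariant state $p$ factors as $p=k\circ q$, where $q$ is a state and $k$ is $q$-almost surely ergodic.

More generally, it suffices to have a complete observable $r:X\to Y$ and a disintegration $k$ of $p$ via $r$. The conclusion then holds for this $k$ and for $q=r\circ p$.
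\end{theorem}

For Markov kernels we recover~\cite[Corollary~3.16]{moss-perrone}, stated here with its quantifiers written out (see Appendix~\ref{nullsets}).

\begin{corollary}\label{mainstoch}
Let a monoid $M$ act by deterministic kernels on a measurable space $X$ which has disintegrations, or is standard Borel. Let $p$ be an invariant probability measure. Then there are a probability space $(Y,q)$ and a $q$-almost surely ergodic kernel $k:Y\to X$ with $p=\int_Y k(\cdot|y)\,q(dy)$. In particular,
\begin{itemize}
 \item for each $m\in M$ and each measurable $A$, we have $(m\circ k)(A|y)=k(A|y)$ for $q$-almost all $y$;
 \item for each invariant $A$, we have $k(A|y)\in\{0,1\}$ for $q$-almost all $y$.
\end{itemize}
\end{corollary}

The idea is that Lemma~\ref{push} turns each factorization of $r$ through a deterministic map into a property of $k$. Two factorizations are at hand, namely $r=r\circ m$ and $r=\id\circ r$. They give the two conditions of Definition~\ref{erg}.

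\begin{proof}[Proof of Theorem~\ref{mainthm}]
Since a Markov colimit is complete, we only have to prove the second assertion. Discarding the output $Y$ in \eqref{dis} gives $k\circ q=p$.

(a) Since $r=r\circ m$, Lemma~\ref{push} shows that $m\circ k$ is a disintegration of $m\circ p=p$ via $r$. So is $k$, and by uniqueness $m\circ k=_q k$.

(b) Since $r=\id\circ r$, Lemma~\ref{push} shows that $r\circ k$ is a disintegration of $r\circ p=q$ via $\id$. So is $\id$, and by uniqueness $r\circ k=_q\id$. Any deterministic invariant observable is $c=\tilde c\circ r$ with $\tilde c$ deterministic. By Proposition~\ref{subst}, $c\circ k=_q\tilde c$, and so $c\circ k$ is $q$-almost surely deterministic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{mainstoch}]
Apply the theorem to the observable $r$ of Proposition~\ref{stochcomplete}. Here $q$ is the restriction of $p$ to the invariant sets, and \eqref{dis} says that
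$$
\int_B k(A|y)\,q(dy)=p(A\cap B)
$$
for all measurable $A$ and invariant $B$. In the standard Borel case such a kernel exists, because a probability measure on a standard Borel space has a regular conditional distribution given any sub-$\sigma$-algebra~\cite[Theorem~6.3]{kallenberg}. The two listed properties are condition (a), and condition (b) for $c=r$ evaluated on $A\times A$.
\end{proof}

Determinism of $m$ was used only to make the right square in Lemma~\ref{push} commute. A Markov category is called \emph{positive} precisely when that square commutes for all $f$ and $g$ with $g\circ f$ deterministic~\cite[Section~11]{fritz}. Since $r\circ m=r$ is deterministic, the same proof gives Theorem~\ref{mainthm} for arbitrary dynamical systems in a positive Markov category, such as $\Stoch$.

\appendix

\section{Almost sure ergodicity and null sets}\label{nullsets}

The exceptional null sets in Corollary~\ref{mainstoch} may depend on $m$ and $A$. This is what Definition~\ref{erg} means in $\Stoch$, and so it is also what the main theorem of~\cite{moss-perrone} provides. Corollary~3.14 of that paper asserts in addition that, outside a single null set, each measure $k(\cdot|y)$ is ergodic, that is, invariant and zero-one on invariant sets. That assertion plays no role in either proof of Theorem~\ref{mainthm}. We do not claim it, because it fails for general monoids.

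\begin{example}
Let $X=[0,1]\times\Z$. Let $M$ be the additive group of finitely supported functions $n:[0,1]\to\Z$, acting by $(t,j)\mapsto(t,j+n(t))$. Each element of $M$ moves only finitely many fibres $\{t\}\times\Z$. Hence the product of Lebesgue measure and $\delta_0$ is invariant, and Corollary~\ref{mainstoch} applies to it.

However, this system has no ergodic probability measure. The sets $B\times\Z$ with $B$ Borel are invariant, so such a measure would have a zero-one marginal on $[0,1]$, and would be concentrated on one fibre. Some element of $M$ shifts that fibre by one, and $\Z$ has no shift-invariant probability measure.
\end{example}

For a related failure of fibrewise ergodicity under an uncountable group, see~\cite[Appendix~B]{jamneshan-tao}.

\end{document}
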